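\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Removable singularity of positive solutions for a critical elliptic system with repulsive coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the two-coupled critical Schr\"odinger system with attractive coupling, Chen and Lin proved that the Pohozaev invariant of a positive solution in the punctured space is nonpositive, and vanishes exactly when the singularity is removable. We show that in dimension three this remains true for weakly repulsive coupling. The result holds in a punctured ball, without any assumption of symmetry, growth or energy. We also show that no such extension is possible in dimension four or higher. For radial solutions in dimension three with equal self-interactions, we find the exact range of couplings.
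\end{abstract}

\section{Introduction}

This paper is concerned with isolated singularities of the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u=\mu_1u^{2p-1}+\beta u^{p-1}v^{p}\\
-\Delta v=\mu_2v^{2p-1}+\beta v^{p-1}u^{p}\\
u,v>0,\quad u,v\in C^2(\Omega\setminus\{0\}),
\end{cases}\quad\text{in }\Omega\setminus\{0\}.
\end{equation}
Here $N\ge3$, $p=\frac N{N-2}$, $\mu_1,\mu_2>0$, $\beta\in\R$, and $\Omega$ is either $\R^N$ or a ball $B_R=B_R(0)$. Systems of this type describe two-species Bose--Einstein condensates. The species attract each other if $\beta>0$ and repel each other if $\beta<0$. The singularity is called \emph{removable} if $u$ and $v$ extend to functions in $C^2(\Omega)$.

Put $F(u,v)=\frac1{2p}(\mu_1u^{2p}+\mu_2v^{2p}+2\beta u^pv^p)$ and
$$Q(r;u)=\int_{\partial B_r}\Big(\frac{N-2}2u\,\partial_\nu u-\frac r2|\nabla u|^2+r|\partial_\nu u|^2\Big).$$
The Pohozaev identity says that
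\begin{equation}\label{K}
K(u,v):=Q(r;u)+Q(r;v)+r\int_{\partial B_r}F(u,v)
\end{equation}
does not depend on $r$. Letting $r\to0$ shows that $K(u,v)=0$ at a removable singularity. For a single equation the converse is classical.

\medskip
\noindent{\bf Theorem A.} (\cite{CGS,Fowler}) {\it Let $\mu>0$ and let $U>0$ be a $C^2$ solution of $-\Delta U=\mu U^{2p-1}$ in $\R^N\setminus\{0\}$. Then
$$P(U):=Q(r;U)+\frac{\mu r}{2p}\int_{\partial B_r}U^{2p}\le0 .$$
Equality holds if and only if $U$ is a bubble, that is,
$U(x)=c_{N,\mu}\big(\frac{\lambda}{\lambda^2+|x-a|^2}\big)^{\frac{N-2}2}$ for some $\lambda>0$ and $a\in\R^N$.}

\medskip
Chen and Lin obtained the counterpart for attractive coupling.

\medskip
\noindent{\bf Theorem B.} (\cite{CL}) {\it Let $\beta>0$ and $\Omega=\R^N$. Every solution of \eqref{sys} satisfies $K(u,v)\le0$, with equality if and only if the singularity is removable.}

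\medskip
For $\beta>0$ in a punctured ball, Chen, Yang and Yu \cite{CYY} proved that $K\le0$ in all dimensions. They proved that $K=0$ implies removability for $N\ge5$, and for $N=4$ under a restriction on $\beta$. The related system $-\Delta\mathbf u=|\mathbf u|^{2p-2}\mathbf u$ is treated in \cite{COS,GKS}. The proofs in \cite{CL,CYY} use moving planes to reach an ODE system, exactly or asymptotically. This step needs $\beta\ge0$.

For $\beta<0$ symmetry can fail. There are nonradial entire solutions for $N=4$ and small $|\beta|$ \cite{CMP}, and for $N=3$ and large $|\beta|$ \cite{FMP}. (The construction for fixed $\beta<0$ in \cite{GLW}, quoted in \cite{CL}, has a gap; see the introduction of \cite{FMP}.) Singular solutions with $N=4$ and small $\beta<0$ are obtained by Chen, Wei and Yang \cite[Remark 1.2]{CWY}. We know of no earlier counterpart of Theorem B for $\beta<0$.

Our main result carries Theorem B into the repulsive range in dimension three.

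\begin{theorem}\label{th1}
Let $N=3$ and $\mu_1,\mu_2>0$. There is $\beta_0=\beta_0(\mu_1,\mu_2)>0$ such that, for $-\beta_0<\beta\le0$, every solution of \eqref{sys} in a punctured ball satisfies $K(u,v)\le0$. Moreover, $K(u,v)=0$ if and only if the singularity is removable.
\end{theorem}

Together with Theorem B, this gives the following.

\begin{corollary}
For $N=3$, Theorem B holds for all $\beta\in(-\beta_0,+\infty)$.
\end{corollary}

For radial solutions we obtain an explicit range.

\begin{theorem}\label{th2}
Let $N=3$ and $-\min\{\mu_1,\mu_2\}<\beta\le0$. Then the conclusions of Theorem \ref{th1} hold for every radial solution of \eqref{sys} in a punctured ball.
\end{theorem}

Our last result shows that the dimension in Theorem \ref{th1} cannot be changed, and that Theorem \ref{th2} is optimal when $\mu_1=\mu_2$.

\begin{theorem}\label{th3}
Let $\mu_1=\mu_2=\mu$ and $\Omega=\R^N$.
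\begin{itemize}
\item[$(1)$] If $N\ge4$ and $-\mu<\beta<0$, then every real number sufficiently close to $0$, including $0$, is the invariant $K(u,v)$ of a radial solution with
\begin{equation}\label{both}
C_1|x|^{\frac{2-N}2}\le u(x),v(x)\le C_2|x|^{\frac{2-N}2}\quad\text{for some }C_1,C_2>0 .
\end{equation}
\item[$(2)$] If $N\in\{3,4\}$ and $\beta<-\mu$, then the same is true of every positive number.
\end{itemize}
\end{theorem}

When $\beta=-\mu$, the pair $u=v=|x|^{2-N}$ is a singular solution with $K=0$. So for $\mu_1=\mu_2=\mu$, the statement of Theorem B holds in $\R^4$ exactly when $\beta\ge0$. It holds for radial solutions in $\R^3$ exactly when $\beta>-\mu$.

We have not found the optimal range in Theorem \ref{th1}. Our $\beta_0$ comes from a compactness argument and is not explicit. Whether one can take $\beta_0=\sqrt{\mu_1\mu_2}$, the limit of the range in which $F$ is positive, remains open.

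The proof of Theorem \ref{th1} uses no symmetry. On a suitable sphere, $Q(r;u)$ is at most minus the product of the masses of $u$ inside and outside. The error is of order five in the size of the solution. Two concentrations of one component, separated by at most one concentration of the other, produce a product of order four. Hence $K\ge0$ allows each component to concentrate only once.

The selection of good spheres is in the spirit of \cite{SZ,QS}, and we use a doubling argument as in \cite{PQS}. Evaluating a Pohozaev invariant on a neck is familiar from the scalar theory; see \cite{KMPS}. The competition between attraction within a component and repulsion between components also underlies the construction in \cite{FMP}.

Section 2 contains the estimate on spheres, and Section 3 rules out repeated concentration. We prove Theorems \ref{th1} and \ref{th2} in Section 4 and Theorem \ref{th3} in Section 5. We write $b=-\beta$ and $(u_1,u_2)=(u,v)$. In Sections 2 and 3, the positive constants $c,C$ depend only on $\mu_1,\mu_2$ unless stated otherwise.

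\section{Useful observations via potential theory}

In Sections 2 and 3 we take $N=3$ and
$$0\le b\le c_1/16,\qquad c_1:=\min\{\mu_1,\mu_2\}/32 .$$
The system and $K$ are invariant under the dilations $u_i\mapsto r^{1/2}u_i(r\,\cdot)$. We may also take any regular point as the origin, and then $K=0$.

Let $s=u+v$ and $f=-\Delta s$. Since $u^2v^3+u^3v^2\le u^5+v^5$, we have
$$c_1s^5\le f\le Cs^5 .$$
Thus $s$ extends to a superharmonic function in $\Omega$, and $s\in L^5_{loc}(\Omega)$. Its Riesz measure has no atom at $0$, because $|x|^{-1}\notin L^5_{loc}$. Let $S(x,r)$ be the mean of $s$ over $\partial B_r(x)$, and let $\sigma(x,r)=r^{1/2}S(x,r)$. Then
\begin{equation}\label{mean}
-4\pi r^2\partial_rS(x,r)=\int_{B_r(x)}f .
\end{equation}
Suppose $B_{2r}(x)\subset\Omega$. Integration of \eqref{mean} over $(r,2r)$, Jensen's inequality and the weak Harnack inequality give, respectively,
\begin{equation}\label{basic}
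\int_{B_r(x)}s^5\le CrS(x,r),\quad \sigma(x,r)\le C,\quad
\int_{B_r(x)}s^{5/2}\le Cr^3S(x,r)^{5/2}.
\end{equation}
In particular $S(x,r)\le S(x,r/e)\le CS(x,r)$. H\"older's inequality yields
\begin{equation}\label{cube}
\int_{B_r(x)}s^3\le Cr^{12/5}S(x,r)^2\Big(\int_{B_r(x)}s^5\Big)^{1/5}.
\end{equation}

The components need not be superharmonic, but a concave change of unknown repairs this. We state the lemma for $u$; the roles of $u$ and $v$ can be exchanged.

\begin{lemma}\label{concave}
Let $z$ be $C^2$ on an open subset of $\Omega\setminus\{0\}$, with $0\le z\le2s$ and $-\Delta z\ge\mu_1u^5-2bz^2v^3$. Then $\tilde z=z-z^2/(8s)$ satisfies
$$\tfrac34z\le\tilde z\le z,\qquad-\Delta\tilde z\ge\tfrac12\mu_1u^5 .$$
\end{lemma}

\begin{proof}
We compute
$$-\Delta\tilde z=\Big(1-\frac z{4s}\Big)(-\Delta z)+\frac{z^2}{8s^2}f+\frac s4\Big|\nabla\frac zs\Big|^2
\ge\frac{\mu_1}2u^5+\Big(\frac{c_1}8-2b\Big)z^2s^3,$$
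and $2b\le c_1/8$.
\end{proof}

Taking $z=u_i$, we find that whenever $B_{2r}(x)\subset\Omega$,
\begin{equation}\label{lower}
\inf_{B_r(x)\setminus\{0\}}u_i\ge c\Big(r^{-3}\int_{B_r(x)}u_i+r^{-1}\int_{B_r(x)}u_i^5\Big).
\end{equation}

For a solution in $B_{8R}\setminus\{0\}$, define
$$M_i(r)=\int_{B_r}u_i^5,\qquad H_i(r)=\min_{\partial B_R}u_i+\int_{r<|y|<R/2}\frac{u_i^5}{|y|}\,dy .$$

\begin{lemma}\label{flux}
Let $R\ge16$ and $\sigma=\sigma(0,1)$. There is a set $\mathcal G\subset[1,2]$ of measure at least $1/2$ such that, for $\varrho\in\mathcal G$ and $i=1,2$,
$$\|s\|_{L^8(\partial B_\varrho)}\le C\sigma,\qquad
Q(\varrho;u_i)\le-cM_i(1/2)H_i(4)+C\Big(b\sigma^5+\frac{\sigma^2}R\Big).$$
\end{lemma}

\begin{proof}
{\it Step 1. Choice of the sphere.} By \eqref{basic} and Fubini's theorem,
$$\int_{B_4}\big||y|-\varrho\big|^{-9/10}s^5\,dy\le C\sigma$$
for all $\varrho$ in a set $\mathcal G\subset[1,2]$ of measure at least $1/2$. Fix such a $\varrho$ and dilate it to $1$. This changes $\sigma$ and $R$ by bounded factors. It therefore suffices to prove the estimates for $\varrho=1$, $i=1$ and $R\ge8$, with $H_1(2)$ in place of $H_1(4)$, assuming
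\begin{equation}\label{good}
\int_{B_2}\big||y|-1\big|^{-9/10}s^5\,dy\le C\sigma .
\end{equation}

In $B_2$, the function $s$ is the Newtonian potential of $f\mathbf 1_{B_2}$ plus a harmonic function below $s$. By the mean value property, the latter is at most $C\sigma$ on $\partial B_1$. Also $\big\||\cdot-y|^{-1}\big\|_{L^8(\partial B_1)}\le C\big||y|-1\big|^{-3/4}$. So Minkowski's inequality and \eqref{good} give the $L^8$ bound.

Let $\zeta\in\partial B_1$ and $0<r\le1$. By \eqref{good}, \eqref{mean} and \eqref{cube}, in this order,
\begin{equation}\label{near}
\begin{gathered}
\int_{B_r(\zeta)}s^5\le C\sigma r^{9/10},\qquad S(\zeta,r)\le C\sigma r^{-1/10},\\
\int_{B_r(\zeta)}s^3\le C\sigma^{11/5}r^{119/50}.
\end{gathered}
\end{equation}
For $1\le r\le R$ we have $S(0,r)\le\sigma$, so \eqref{basic} and \eqref{cube} give
\begin{equation}\label{far}
\int_{B_r}s^3\le C\sigma^{11/5}r^{13/5}.
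\end{equation}

{\it Step 2. Two Dirichlet problems.} Let $D$ be either $B_1$ or the annulus $\{1<|x|<R\}$. Let $G_D$ be its Green operator, and let $n$ be the unit normal on $\partial B_1$ pointing into $D$. Let $h$ be harmonic in $D$ with $h=u$ on $\partial B_1$, and with $h=0$ on $\partial B_R$ in the case of the annulus. Then $0\le h\le s$. Put
$$\eta=2b\,G_D(h^2v^3),\qquad z=u-h+\eta .$$
Since $G_Df\le s$, we have $0\le\eta\le s$.

We first bound $\partial_n\eta$. Write $d=\big||x|-1\big|$. For $d\le1/2$, the mean value property of $h$ on $B_d(x)$ and \eqref{near} give $h(x)\le C\sigma d^{-1/10}$. For $d\ge1/2$, the maximum principle then gives $h(x)\le C\sigma/(1+|x|)$. The Poisson kernel of $D$ at $\zeta\in\partial B_1$ is at most $C\big|1-|x|^2\big|\,|x-\zeta|^{-3}$, and $d\le|x-\zeta|$. Hence
\begin{equation}\label{error}
\partial_n\eta(\zeta)\le Cb\sigma^2\Big(\int_{B_2}\frac{s^3}{|x-\zeta|^{11/5}}+\int_{B_R\setminus B_2}\frac{s^3}{|x|^3}\Big)\le Cb\sigma^{21/5}\le Cb\sigma^4 .
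\end{equation}
Here we summed \eqref{near} and \eqref{far} over dyadic radii, using $119/50>11/5$ and $13/5<3$.

Next, $-\Delta z=\mu_1u^5+b(2h^2-u^2)v^3$. Where $z<0$ we have $u<h$, so $z$ is superharmonic there. Moreover $z$ is bounded below and $z\ge0$ on $\partial D$. The maximum principle gives $z\ge0$, the puncture being a polar set. Since $u\le h+z$, we get $u^2\le2h^2+2z^2$. Also $z\le2s$, so Lemma \ref{concave} applies and $\tilde z\ge\frac12\mu_1G_D(u^5)$. On $\partial B_1$ we have $z=\tilde z=0$ and $\partial_nz=\partial_n\tilde z$. We conclude that on $\partial B_1$
\begin{equation}\label{hopf}
\partial_nz\ge cM_1(1/2)\ \text{ for the ball},\qquad
\partial_nz\ge cH_1(2)\ \text{ for the annulus}.
\end{equation}
For the annulus we used two facts. First, $\tilde z\ge\frac34(1-|x|^{-1})\min_{\partial B_R}u$ by comparison. Second, for $2\le|y|\le R/2$, the Green function with pole $y$ is at least $c/|y|$ on the sphere $|x|=3|y|/4$. It is therefore at least $c|y|^{-1}(1-|x|^{-1})$ between $\partial B_1$ and that sphere.

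{\it Step 3. Factorization of $Q$.} Let $h_-$ and $h_+$ be the harmonic extensions of $u|_{\partial B_1}$ to the interior and to the exterior, with $h_+$ vanishing at infinity. On $\partial B_1$ put
$$\alpha_-=-\partial_r(u-h_-),\qquad\alpha_+=\partial_r(u-h_+).$$
With $\Lambda=(-\Delta_{\mathbb S^2}+\frac14)^{1/2}$, expansion in spherical harmonics gives $\alpha_\pm=\Lambda u\pm(\partial_ru+u/2)$. Therefore
$$Q(1;u)=\frac12\int_{\partial B_1}\Big[\Big(\partial_ru+\frac u2\Big)^2-(\Lambda u)^2\Big]=-\frac12\int_{\partial B_1}\alpha_-\alpha_+ ,$$
and $\int_{\partial B_1}(\alpha_-+\alpha_+)=\int_{\partial B_1}u\le4\pi\sigma$.

In the annulus, $0\le h_+-h\le C\sigma R^{-1}(1-|x|^{-1})$. Together with \eqref{error} and \eqref{hopf}, this shows that for $\varepsilon=C(b\sigma^4+\sigma/R)$,
$$\alpha_-+\varepsilon\ge cM_1(1/2),\qquad\alpha_++\varepsilon\ge cH_1(2).$$
Finally $\alpha_-\alpha_+=(\alpha_-+\varepsilon)(\alpha_++\varepsilon)-\varepsilon(\alpha_-+\alpha_+)-\varepsilon^2$ and $\varepsilon\le C\sigma$. Integration over $\partial B_1$ finishes the proof.
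\end{proof}

On the spheres of Lemma \ref{flux}, the last term of \eqref{K} is at most $C\sigma^6\le C\sigma^5$. After a dilation we obtain the following.

\begin{corollary}\label{neck}
Let $(u,v)$ be a solution in $B_{8R}\setminus\{0\}$ with $K(u,v)\ge0$. Then for $r\le R/16$ and $i=1,2$,
$$M_i(r/2)H_i(4r)\le C\Big(\sigma(0,r)^5+\frac rR\,\sigma(0,r)^2\Big).$$
\end{corollary}

\section{Concentration at two scales}

Define
$$m_i(x,r)=r^{-1/2}\int_{r/e<|y-x|<er}u_i^5\,dy .$$
For a solution in $B_8\setminus\{0\}$, put $a(t)=e^{-t/2}(1+S(0,e^{-t}))$. For integers $k\ge0$ write $a_k=a(k)$ and $m_{i,k}=m_i(0,e^{-k})$. By \eqref{basic}, there is $C_0\ge1$ with
\begin{equation}\label{ak}
e^{-k/2}\le a_k\le C_0,\qquad c\le a_{k+1}/a_k\le C .
\end{equation}
By \eqref{mean}, $a''=a/4-g$, where $g\ge0$ and $\int_{k-1}^{k+1}g\le C(m_{1,k}+m_{2,k})$. Hence
$$a_{k+1}+a_{k-1}\ge2\cosh(1/2)\,a_k-C(m_{1,k}+m_{2,k}).$$
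Let $\gamma=12/25$. We now fix three constants $c_2$, $\kappa$ and $L$, all depending only on $\mu_1,\mu_2$.

{\it Choice of $c_2$.} Let $\lambda=u_i(x)^{-2}$, and suppose that the solution is smooth in $B_{2\lambda}(x)$ with $u_i\le\sqrt2\,u_i(x)$ there. Then $-\Delta u_i\le C\lambda^{-5/2}$ in this ball. So the spherical means of $u_i$ about $x$ are at least $u_i(x)/2$ for radii up to $c\lambda$. By Jensen's inequality there is $c_2>0$ such that
\begin{equation}\label{peak}
m_i(x,e^{-l})\ge c_2\quad\text{for some integer $l$ with }e^{-l}\le\lambda .
\end{equation}

{\it Choice of $\kappa$.} Put $T_i=\{k\ge2:m_{i,k}\ge\kappa a_k\}$. We take $0<\kappa\le c_2/C_0$ so small that
\begin{equation}\label{convex}
a_{k+1}+a_{k-1}\ge2\cosh(\gamma)\,a_k\quad\text{for }k\ge2,\ k\notin T_1\cup T_2 .
\end{equation}

{\it Choice of $L$.} Let $U$ be a bubble with $\mu=\mu_i$, scale $\lambda$ and center $x_0$, and put $\rho^2=\lambda^2+|x_0|^2$. If $r\notin[\rho/20,20\rho]$, then $U$ is comparable to $\lambda^{1/2}/\max\{r,\rho\}$ on $\{r/e<|y|<er\}$. Let $\bar U(r)$ be the mean of $U$ over $\partial B_r$. The inequality
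\begin{equation}\label{bubble}
r^{-1/2}\int_{r/e<|y|<er}U^5\ge\kappa\,r^{1/2}\bar U(r)
\end{equation}
then forces $\min\{r/\rho,\rho/r\}^2\ge c\kappa$. So there is an integer $L\ge5$ such that no bubble satisfies \eqref{bubble} at two radii with ratio at least $e^L$.

\begin{lemma}\label{key}
Let $(u,v)$ be a solution in $B_8\setminus\{0\}$ with $K(u,v)\ge0$, and let $j\ge2$, $l\ge j+5$ be integers. Suppose there is an integer $n$ such that every element of $(T_1\cup T_2)\cap(j,l)$ is within distance $L$ of $\{j,n,l\}$. Put $\tau=a_ja_le^{-(l-j)/2}$. Then for $i=1,2$,
$$e^{-l/2}m_{i,l}\Big(\min_{\partial B_1}u_i+e^{j/2}m_{i,j}\Big)\le C\tau^{16/15}.$$
\end{lemma}

\begin{proof}
Apply Corollary \ref{neck} with $R=1$ and $r=e^{-k}$. It shows that the left side is at most
$$C(a_k^5+e^{-k}a_k^2)$$
for $j+3\le k\le l-2$. By \eqref{ak}, the same holds for all $j\le k\le l$. It remains to choose $k$.

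The sequence $\Phi_k=a_je^{-\gamma(k-j)}+e^{-\gamma|k-n|}+a_le^{-\gamma(l-k)}$ satisfies the reverse of inequality \eqref{convex}. By \eqref{ak}, $a_k\le C\Phi_k$ at $j$, at $l$ and on $(T_1\cup T_2)\cap(j,l)$. The discrete maximum principle extends this bound to all $k\in[j,l]$.

Write $a_j=C_0e^{-\xi/2}$ and $a_l=C_0e^{-\eta/2}$, where $\xi,\eta\ge0$. Put $\ell=\xi+\eta+l-j$, so that $\tau=C_0^2e^{-\ell/2}$. We use the variable $t=\xi+k-j\in[\xi,\ell-\eta]$. By \eqref{ak}, $\xi\le j+C$. Hence, with $t_0=\xi+n-j$,
$$e^{-k}\le Ce^{-t},\qquad a_k\le C\big(e^{-\gamma t}+e^{-\gamma|t-t_0|}+e^{-\gamma(\ell-t)}\big).$$

{\bf Case 1.} $\xi\ge\ell/3$. Take $k=j$. Then $a_k^5\le Ce^{-5\ell/6}$ and $e^{-k}a_k^2\le Ce^{-2\ell/3}$.

{\bf Case 2.} $\eta\ge2\ell/9$. Take $k=l$. Then $a_k^5\le Ce^{-5\ell/9}$ and $e^{-k}a_k^2\le Ce^{-\ell}$.

{\bf Case 3.} Otherwise both $\ell/3$ and $7\ell/9$ lie in $[\xi,\ell-\eta]$. One of them is at distance at least $2\ell/9$ from $t_0$. Choose $k$ so that $t$ is within $1$ of it. Then $a_k\le Ce^{-2\gamma\ell/9}$, so
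$$a_k^5\le Ce^{-8\ell/15},\qquad e^{-k}a_k^2\le Ce^{-\ell/3-4\gamma\ell/9}=Ce^{-41\ell/75}.$$

In each case $a_k^5+e^{-k}a_k^2\le Ce^{-8\ell/15}\le C\tau^{16/15}$.
\end{proof}

Suppose in Lemma \ref{key} that $j$ and $l$ belong to the same $T_i$. Then $\kappa^2\tau\le C\tau^{16/15}$, while $\tau\le C_0^2e^{-(l-j)/2}$. Therefore
\begin{equation}\label{Lprime}
l-j\le L'
\end{equation}
for a constant $L'\ge2L$ depending only on $\mu_1,\mu_2$.

We call a ball $B_r(x)$ \emph{bad} if there are $i\in\{1,2\}$ and an integer $\ell\in[L,L']$ such that
$$m_i(x,\rho)\ge\kappa\,\sigma(x,\rho)\quad\text{for both }\rho=r\text{ and }\rho=e^{-\ell}r .$$
This notion is invariant under translations and dilations.

\begin{lemma}\label{once}
Let $(u,v)$ be a solution in $B_8\setminus\{0\}$ with $K(u,v)\ge0$. If no ball $B_r(0)$ with $r\le1$ is bad, then $T_1$ and $T_2$ have diameter less than $L$.
\end{lemma}

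\begin{proof}
Suppose not. Among all pairs $j<l$ that lie in the same $T_i$ and satisfy $l-j\ge L$, choose one with $l-j$ minimal. Since $a_k\ge\sigma(0,e^{-k})$ and $B_{e^{-j}}(0)$ is not bad, we have $l-j>L'\ge2L$. By minimality, $T_i$ has no element in $(j,l)$, and $T_{3-i}\cap(j,l)$ has diameter less than $L$. So Lemma \ref{key} applies, and \eqref{Lprime} gives a contradiction.
\end{proof}

\begin{lemma}\label{harnack}
Let $(u,v)$ be a positive solution that is smooth in $B_9$. Suppose that no ball $B_r(x)$ with $|x|\le1$ and $r\le1$ is bad. If $u_i\ge c_0>0$ in $B_2$, then $u_i(0)\le C(c_0)$.
\end{lemma}

\begin{proof}
We may assume $u_i(0)\ge2$. Let $x_0$ maximize $(1-|x|)^{1/2}u_i(x)$ over $\overline{B_1}$, and put $\lambda=u_i(x_0)^{-2}$. Then $4\lambda\le1-|x_0|$, so $u_i\le\sqrt2\,u_i(x_0)$ in $B_{2\lambda}(x_0)$. Let $l$ be given by \eqref{peak}. Since $u_i(0)\le\lambda^{-1/2}\le e^{l/2}$, it suffices to bound $l$, and we may assume $l\ge7$.

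Take $x_0$ as the origin, so that $K=0$. We have $m_{i,l}\ge c_2\ge\kappa a_l$, hence $l\in T_i$. By Lemma \ref{once}, we may apply Lemma \ref{key} with $j=2$. This gives $c_0c_2e^{-l/2}\le Ce^{-8l/15}$, so $l\le C(c_0)$.
\end{proof}

We can now exclude bad balls when $b$ is small.

\begin{lemma}\label{nobad}
There are $\beta_0\in(0,c_1/16]$ and $R_0\ge8$ with the following property. If $0\le b<\beta_0$ and $(u,v)$ is a solution in $B_{R_0}\setminus\{0\}$ with $K(u,v)\ge0$, then $B_1(0)$ is not bad.
\end{lemma}

\begin{proof}
Otherwise there are $b_n\to0$, $R_n\to\infty$ and solutions $(u_n,v_n)$ in $B_{8R_n}\setminus\{0\}$ with $K(u_n,v_n)\ge0$ for which $B_1(0)$ is bad.

{\it Step 1.} We show that no such sequence can have the following property.
\begin{itemize}
\item[$(*)$] For each $x\ne0$ there is $\rho>0$ such that, for large $n$, no ball $B_r(y)$ with $|y-x|\le\rho$ and $r\le\rho$ is bad.
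\end{itemize}
Assume $(*)$. Passing to a subsequence, we may suppose that $B_1(0)$ is bad through the first component, with a fixed $\ell$. Let $\sigma_n$ be the value of $\sigma(0,1)$ for $(u_n,v_n)$. It is comparable to $\sigma(0,r)$ for $e^{-L'}\le r\le1$. Corollary \ref{neck} with $r=e^{-3}$ gives
$$c\sigma_n^2\le C(\sigma_n^5+\sigma_n^2/R_n).$$
Hence $\sigma_n\ge c$ for large $n$, and so $\int_{B_e}u_n^5\ge c$. By \eqref{lower}, $u_n$ has a positive lower bound independent of $n$ on each bounded set.

By $(*)$ and Lemma \ref{harnack}, suitably dilated, $u_n$ is locally uniformly bounded in $\R^3\setminus\{0\}$. By \eqref{basic}, $b_nu_n^2v_n^3\to0$ in $L^{5/3}_{loc}(\R^3\setminus\{0\})$. So $u_n$ is bounded in $W^{2,5/3}_{loc}(\R^3\setminus\{0\})$. A subsequence converges locally uniformly and in $H^1_{loc}$ to a positive solution $U$ of $-\Delta U=\mu_1U^5$ in $\R^3\setminus\{0\}$. As functions of $\varrho$,
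$$Q(\varrho;u_n)+\frac{\mu_1\varrho}6\int_{\partial B_\varrho}u_n^6\longrightarrow P(U)\quad\text{in }L^1(1,2).$$

For $v_n$ there are two possibilities along a subsequence. If $\int_{B_2}v_n\ge c>0$, then \eqref{lower} and the same argument apply to $v_n$. The corresponding limit $P(V)$ is nonpositive by Theorem A. If instead $\int_{B_2}v_n\to0$, we use the sets $\mathcal G_n$ of Lemma \ref{flux}. For $\varrho\in\mathcal G_n$, that lemma and H\"older's inequality give
$$Q(\varrho;v_n)\le C\Big(b_n+\frac1{R_n}\Big),\qquad
\int_{\partial B_\varrho}v_n^6\le C\Big(\int_{\partial B_\varrho}v_n\Big)^{2/7}.$$
In either case, average \eqref{K} over $\varrho\in\mathcal G_n$ and discard the nonpositive coupling term. We obtain
$$0\le\limsup_{n\to\infty}K(u_n,v_n)\le P(U).$$
By Theorem A, $U$ is a bubble. Passing to the limit in the definition of a bad ball, we see that $U$ satisfies \eqref{bubble} at $r=1$ and at $r=e^{-\ell}$. This contradicts the choice of $L$.

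{\it Step 2.} We prove the lemma for solutions that are smooth and positive at the origin. Suppose that the sequence above consists of such solutions.

For fixed $n$, consider the bad balls $B_r(x)$ with $|x|<R_n$ and $r\le1$. Their radii have a positive lower bound, because $m_i(x,r)/\sigma(x,r)=O(r^2)$ uniformly in $x$. Choose one of them, $B_{r_n}(x_n)$, for which $(R_n-|x|)/r$ is at least half of its supremum. With $d_n=R_n-|x_n|$, we have $d_n/r_n\ge R_n/2$. Moreover, every bad ball $B_r(y)$ with $|y-x_n|\le d_n/2$ and $r\le1$ has $r\ge r_n/4$.

Translate and dilate $B_{r_n}(x_n)$ to $B_1(0)$. The new solutions are defined on balls exhausting $\R^3$, have $K=0$, and satisfy $(*)$ with $\rho=1/5$. This contradicts Step 1.

{\it Step 3.} In the general case, apply Step 2 after translation and dilation, in balls that avoid the origin. It shows that $(*)$ holds with $\rho$ a fixed small multiple of $|x|$. This again contradicts Step 1.
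\end{proof}

\section{Removable singularity}

Since $K=0$ at a removable singularity, it suffices for both theorems to prove that $K\ge0$ implies removability. For this it is enough that $u$ and $v$ be bounded near $0$. Indeed, they then solve the system across $0$ in the sense of distributions, and elliptic regularity applies. From now on, constants may depend on the solution.

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\beta_0$ and $R_0$ be as in Lemma \ref{nobad}, and assume $K(u,v)\ge0$. After a dilation the solution is defined in $B_{R_0}\setminus\{0\}$. By Lemma \ref{nobad}, no ball $B_r(0)$ with $r\le1$ is bad. By \eqref{lower}, $u,v\ge c_0>0$ in $B_2\setminus\{0\}$.

{\it Step 1. The spherical means are bounded.} By Lemma \ref{once}, the sets $T_i$ are finite, so \eqref{convex} holds for all large $k$. Since $a_k$ is bounded, the discrete maximum principle gives $a_k\le Ce^{-\gamma k}$. Thus $\sigma(0,r)\le Cr^\gamma$. Apply Corollary \ref{neck} with $R=1$, using $H_i\ge c_0$. For small $r$ we get
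\begin{equation}\label{mass}
\int_{B_r}s^5\le C(r^{5\gamma}+r^{1+2\gamma})\le Cr^{1+2\gamma}.
\end{equation}
By \eqref{mean}, $S(0,r)$ is bounded as $r\to0$.

{\it Step 2. The solution is bounded.} Let $x\ne0$ be close to $0$. Put $R=|x|/8$ and $\varphi(r)=S(x,r)$. By Step 1, the mean of $s$ over $B_R(x)$ is at most a constant $A$ independent of $x$. Hence $\varphi(R)\le A$. By \eqref{mean} and \eqref{mass},
$$\varphi(\theta R)\le A+CR^{2\gamma}/\theta\quad\text{for }0<\theta<1 .$$

The solution is smooth in $B_{8R}(x)$, so Corollary \ref{neck} applies with center $x$. Use it at radius $2r$, together with $H_i\ge c_0$, $\varphi(2r)\le\varphi(r)$ and \eqref{mean}. This gives
$$-\varphi'(r)\le C_1\big(r^{1/2}\varphi(r)^5+R^{-1}\varphi(r)^2\big)\quad\text{for }0<r\le R/32,$$
with $C_1$ independent of $x$.

Fix $\theta\le1/32$ with $C_1\theta(A+2)^2\le1/4$. For $|x|$ small we have $\varphi(\theta R)\le A+1$ and $C_1R^{3/2}(A+2)^5\le1/4$. A continuity argument now shows that $\varphi<A+2$ on $(0,\theta R]$. Letting $r\to0$ gives $s(x)\le A+2$.
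\end{proof}

For radial solutions, in any dimension, we use Fowler's variables as in \cite{CL}. Let $\delta=\frac{N-2}2$, $t=-\ln r$, $w_i=r^\delta u_i$, $w=(w_1,w_2)$ and $\rho=|w|$. Then
\begin{equation}\label{ode}
w''=\delta^2w-\nabla F(w),\qquad
E:=\frac12|w'|^2-\frac{\delta^2}2\rho^2+F(w)=\frac{K(u,v)}{|\mathbb S^{N-1}|}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\mu=\min\{\mu_1,\mu_2\}>b\ge0$ and assume $E\ge0$. Since $F\ge c\rho^6$, both $w$ and $w'$ are bounded. Put
$$q=w_1w_2,\qquad\mathcal L=q'/\rho^2,\qquad V_i=\partial_iF(w)/w_i .$$
Differentiation and \eqref{ode} give
$$\mathcal L'=-\frac{2q|w'|^2}{\rho^4}+\frac{q}{\rho^2}\Big(\frac12-V_1-V_2\Big)=-\frac q{\rho^4}(4E+\Gamma),$$
where $\Gamma=\rho^2(V_1+V_2)-4F$. Explicitly,
$$\Gamma=\mu_1w_1^4\Big(\frac{w_1^2}3+w_2^2\Big)+\mu_2w_2^4\Big(\frac{w_2^2}3+w_1^2\Big)-b\Big(q\rho^4-\frac43q^3\Big).$$
The first two terms sum to at least $\mu\rho^6/3$. Since $0<q\le\rho^2/2$, the last bracket is at most $\rho^6/3$. Therefore
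$$\mathcal L'\le-\frac{\mu-b}3\,q\rho^2\le-cq^2<0 .$$

If $\mathcal L$ stayed positive, then $q$ would increase and this inequality would force $\mathcal L\to-\infty$. Hence $\mathcal L\le-c<0$ for large $t$, that is, $q'\le-c\rho^2$. As $q>0$, the function $\rho^2$ is integrable at $+\infty$. Since $w'$ is bounded, $w\to0$.

Now $w_i''=(\frac14-V_i)w_i$ with $|V_i|\le C\rho^4$. Comparison gives $w_i\le Ce^{-t/4}$, so $V_i=O(e^{-t})$. Variation of constants then gives $w_i\le Ce^{-t/2}$. Thus $u$ and $v$ are bounded near $0$.
\end{proof}

\section{Non-removable singularity}

In this section we prove Theorem \ref{th3} by constructing positive periodic solutions of \eqref{ode} with prescribed $E$. Such solutions satisfy \eqref{both}. After multiplying $u$ and $v$ by a constant, we may assume $\mu=1$.

Write $w=\rho(\cos\theta,\sin\theta)$ and $F=\rho^{2p}\phi(\theta)$. Since $b>0$,
\begin{equation}\label{phi}
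-\phi'(\theta)\ge\sin\theta\cos\theta\,(\cos^{2p-2}\theta-\sin^{2p-2}\theta)>0\quad\text{on }(0,\pi/4).
\end{equation}
The angular momentum $J=\rho^2\theta'=w_1^2(w_2/w_1)'$ satisfies $J'=-\rho^{2p}\phi'(\theta)$. The subset of $(0,\pi/4)$ where $\phi>0$ is an interval $I=(0,\theta_b)$. We have $\theta_b=\pi/4$ if $b<1$, and $\theta_b<\pi/4$ if $b>1$.

For $\theta_0\in I$, let $w$ start at rest at $(\rho_0,\theta_0)$, where $\rho_0$ is the largest root of $\rho^{2p}\phi(\theta_0)-\delta^2\rho^2/2=E$. In the cases considered below this root is simple, and so $\rho''(0)<0$. Let $[0,t_*)$ be the maximal interval on which the solution exists with $\rho>0$ and $\theta<\pi/4$. On this interval $J$ and $\theta$ are strictly increasing. Define
\begin{align*}
\mathcal A&=\{\theta_0\in I:\ t_*<\infty,\ \theta(t_*)=\pi/4,\ \rho'<0\text{ on }(0,t_*]\},\\
\mathcal B&=\{\theta_0\in I:\ \rho'>0\text{ somewhere in }(0,t_*)\}.
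\end{align*}
These sets are disjoint. Both conditions are open in $(\theta_0,E)$; for $\mathcal A$ this uses $\rho''(0)<0$ and $\theta'(t_*)>0$.

If $\theta_0\notin\mathcal B$, then $w$ and $w'$ are bounded on $[0,t_*)$. The inequalities $J\le\rho|w'|$ and $\theta'\ge J/\rho_0^2$ then show that $t_*<\infty$, $\rho(t_*)>0$ and $\theta(t_*)=\pi/4$.

\begin{lemma}\label{shoot}
If $\mathcal A$ and $\mathcal B$ are nonempty, then \eqref{ode} has a positive periodic solution with energy $E$.
\end{lemma}

\begin{proof}
By connectedness, some $\theta_0\in I$ lies in neither set. For this orbit, $\rho'\le0$ on $(0,t_*]$, with equality somewhere. The function $h=\rho^2/2$ satisfies
$$h''=2E+2\delta^2\rho^2-(2p+2)F .$$
A zero of $\rho'$ in $(0,t_*)$ would be a local maximum of $h'$. But at such a point $h'''=-(2p+2)\rho^{2p}\phi'(\theta)\theta'>0$, which is impossible.

Hence $\rho'(t_*)=0$. That is, $w_1=w_2$ and $w_1'=-w_2'$ at $t_*$. The formula $w(2t_*-t)=(w_2(t),w_1(t))$ extends the solution to $[0,2t_*]$, with $w'=0$ at both ends. Even reflection gives a positive solution of period $4t_*$.
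\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
{\it Part $(1)$.} Here $0<b<1$ and $1<p\le2$. By openness and Lemma \ref{shoot}, it suffices to show that $\mathcal A$ and $\mathcal B$ are nonempty for $E=0$.

{\it Step 1. Angles close to $\pi/4$ belong to $\mathcal A$.} For $\theta_0=\pi/4$ we have $w_1=w_2=W$, where $W>0$, $W''(0)<0$ and $W'<0$ on $(0,\infty)$. The linearized equation for $w_1-w_2$ is
$$\zeta''=\delta^2\zeta-(2p-1+b)W^{2p-2}\zeta,\qquad\zeta(0)=1,\quad\zeta'(0)=0 .$$
It follows that
$$\big(W^2(\zeta/W)'\big)'=-(2p-2+2b)W^{2p-1}\zeta .$$
If $\zeta\ge0$ on $[0,\infty)$, then $(\zeta/W)'\le-c<0$ for $t\ge1$, which is absurd. So $\zeta(T)<0$ for some $T>0$. For $\theta_0$ close to $\pi/4$ we therefore have $t_*<T$ and $\rho'<0$ on $(0,T]$.

{\it Step 2. Small angles belong to $\mathcal B$.} Suppose that $\theta_0\notin\mathcal B$ along a sequence $\theta_0\to0$. Then $\varepsilon:=w_2(0)\to0$, and $w_1(0)$ has a positive limit. The constants in this step are independent of $\varepsilon$. The function $w_1=\rho\cos\theta$ decreases on $[0,t_*]$. Let $w_*=w_1(t_*)=w_2(t_*)$.

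As in \cite{CL}, we use the energies of the components,
$$E_i=\frac12(w_i'^2-\delta^2w_i^2)+\frac1{2p}w_i^{2p}.$$
They satisfy $E_1+E_2=\frac bp(w_1w_2)^p$ and $E_1'=b(w_1w_2)^pw_1'/w_1$. Since $p\le2$, we get $E_1(0)\le C(\varepsilon^p+\varepsilon^2)\le C\varepsilon^p$. At $t_*$ we have $w_1'+w_2'\le0<w_2'-w_1'$, so $E_1(t_*)\ge E_2(t_*)$. Consequently
\begin{equation}\label{balance}
\frac b{2p}w_*^{2p}+b\int_0^{t_*}(w_1w_2)^p\frac{|w_1'|}{w_1}\,dt\le E_1(0)\le C\varepsilon^p .
\end{equation}

We claim that $w_1w_2\ge c\varepsilon$ on $[0,t_*]$. Since $w'$ is uniformly bounded, there is a fixed $t_1>0$ such that $w_1\ge c$ and $\theta_0\le\theta\le\pi/8$ on $[0,t_1]$. So the claim holds there. By \eqref{phi}, also $J'\ge c\varepsilon$ there, and thus $J\ge c\varepsilon$ on $[t_1,t_*]$. Since $E=0$ and $F\ge0$, we have $|w_1'|\le\delta\rho\le2\delta w_1$. Hence
$$(w_2/w_1)'=J/w_1^2\ge c\varepsilon(w_1^{-2})'\quad\text{on }[t_1,t_*].$$
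Integration proves the claim, after decreasing $c$ if necessary.

Now \eqref{balance} gives both $w_*\to0$ and $\ln(w_1(0)/w_*)\le C$, a contradiction.

{\it Part $(2)$.} Here $b>1$, $p\ge2$ and $E>0$. With $F$ extended evenly in each variable, the vector field in \eqref{ode} is $C^1$.

As $\theta_0\to0$, the orbit converges to an orbit on the axis $w_2=0$. Along the latter, $w_1''(0)<0$, and $w_1'<0$ for $t>0$ until $w_1$ crosses zero with speed $\sqrt{2E}$. So for small $\theta_0$, the time $t_*$ is at most this crossing time plus $o(1)$. We have $\rho'<0$ on a fixed interval $(0,t_1]$. On $[t_1,t_*]$,
$$\rho\rho'\le w_1(w_1'+|w_2'|)<0 .$$
Thus small angles belong to $\mathcal A$.

As $\theta_0\to\theta_b$, we have $\rho_0\to\infty$. The functions $\rho_0^{-1}w(\rho_0^{1-p}t)$ converge in $C^1$, for small $t$, to the solution of $\hat w''=-\nabla F(\hat w)$ starting at rest at $(\cos\theta_b,\sin\theta_b)$. At this point $F=0$ and $\nabla F\ne0$. So $\frac12|\hat w'|^2+F(\hat w)=0$, and
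$$\big(|\hat w|^2/2\big)''=(p+1)|\hat w'|^2>0\quad\text{for small }t>0 .$$
Since $\theta_b<\pi/4$, angles close to $\theta_b$ belong to $\mathcal B$. Lemma \ref{shoot} completes the proof.
\end{proof}

\end{document}
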